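\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm,times}
\usepackage{sectsty}
\sectionfont{\centering\normalsize}
\subsectionfont{\normalsize}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\Con}{\mathrm{Con}_\infty}
\newcommand{\eps}{\varepsilon}
\newcommand{\actson}{\curvearrowright}

\title{\textbf{\Large A short proof that integrable measure equivalence preserves asymptotic cones in polynomial growth}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Austin has shown that integrably measure equivalent groups of polynomial growth have bi-Lipschitz asymptotic cones. We give a short proof which uses nothing about the groups except volume doubling. The main step is that an integrable cocycle is Lipschitz on the return times to the set where an ergodic maximal function is bounded. A single orbit of the coupling then provides a bi-Lipschitz bijection between subsets of the two groups, and these subsets are dense enough to fill the cones.
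\end{abstract}

\section{Introduction}

Gromov's relation of measure equivalence~\cite{Gro93,Fur11} does not distinguish between countably infinite amenable groups, by a theorem of Ornstein and Weiss~\cite{OW80}. Bader, Furman and Sauer~\cite{BFS13} refined it by asking that the two associated cocycles have integrable word length. The refined relation is called integrable measure equivalence, or IME, and it does retain some geometry. Bowen proved that it preserves growth~\cite[Appendix B]{Aus16}, and Austin proved the following~\cite[Theorem 1.1]{Aus16}.

\begin{thm}[Austin]\label{thm:main}
Let $G$ and $H$ be finitely generated groups of polynomial growth. If they are IME, then their asymptotic cones $\Con G$ and $\Con H$ are bi-Lipschitz equivalent.
\end{thm}

Austin's proof passes to nilpotent subgroups and writes their elements as products of boundedly many powers of generators. The subadditive ergodic theorem then shows that a cocycle is, with high probability, Lipschitz on a well-separated finite set. The reverse inequality and the density of the image need a further volume comparison, which rests on Bowen's theorem, and the map of cones is extracted by compactness. A second proof is due to Cantrell~\cite{Can17}. He establishes an ergodic theorem for nilpotent-valued cocycles by computing in the Mal'cev completion, and obtains the stronger conclusion that the rescaled cocycle converges in probability to an isomorphism of Carnot groups. Delabie, Llosa Isenrich and Tessera~\cite{DLT25} have extended both results to locally compact groups, and have proved the converse of Theorem~\ref{thm:main}.

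The proof given here uses no nilpotent algebra, no description of the cones, no ergodic convergence theorem and no comparison of the two growth rates. Polynomial growth enters only through the doubling inequality~\eqref{eq:doubling}. Apart from this and the basic formalism of measure equivalence, everything we need is proved below.

The idea is to discard bad \emph{points} of the coupling, once and for all scales. We find a set $Z$ of positive measure such that both cocycles are Lipschitz on the times at which an orbit visits $Z$. On those times the cocycles are inverse to each other, so the lower Lipschitz bound requires no separate argument. It then remains only to see that the visiting times have no macroscopic holes.

The method is borrowed from the theory of Sobolev functions, where one has the pointwise inequality
\[|u(x)-u(y)|\leq C\,d(x,y)\big(M|\nabla u|(x)+M|\nabla u|(y)\big),\]
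$M$ being the Hardy--Littlewood maximal operator. See Haj\l asz~\cite{Haj96}, and Acerbi and Fusco~\cite{AF84} for the resulting technique of Lipschitz truncation. Our Section~\ref{sec:estimate} adapts to cocycles the telescoping proof of this inequality in~\cite[Section 3]{HK00}, together with the usual proof of the Poincar\'e inequality on a group by translating paths (see~\cite{CSC93}). The contribution of this note is to apply these tools to a measure coupling.

\section{Background and a first reduction}

\subsection{Word metrics and doubling}

Each finitely generated group $G$ is given a finite symmetric generating set, the resulting word length $|\cdot|_G$, and the right-invariant metric $d_G(g,g'):=|g'g^{-1}|_G$. For real $r\geq 0$ let $B(r):=\{g\in G:\ |g|_G\leq r\}$. The ball of radius $r$ around $g$ is then $B(r)g$.

A group of polynomial growth is virtually nilpotent~\cite{Gro81}, and so $|B(r)|$ lies between two positive constant multiples of $(1+r)^d$ for some integer $d\geq 0$~\cite{Bas72,Gui73}. Hence there is $D\geq 1$ such that
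\begin{equation}\label{eq:doubling}
|B(2r)|\leq D\,|B(r)|\qquad \forall r\geq 0.
\end{equation}

\subsection{Integrable measure equivalence}\label{subs:IME}

We follow the conventions of~\cite{Aus16}; see also~\cite{Fur11}. A \textbf{measure coupling} of $G$ and $H$ is a nonzero $\sigma$-finite measure space $(\Omega,m)$ with a measure-preserving action of $G\times H$, for which $H$ has a fundamental domain $X$ and $G$ has a fundamental domain $Y$, both of finite measure. After deleting an invariant null set, we may assume that the $H$-translates of $X$ partition $\Omega$ exactly, and likewise the $G$-translates of $Y$.

Define $\alpha:G\times X\to H$ and $\beta:H\times Y\to G$, and maps $T^g:X\to X$ and $S^h:Y\to Y$, by the following rules for $x\in X$ and $y\in Y$:
\begin{align}
(g,h)\cdot x\in X\ &\Longleftrightarrow\ h=\alpha(g,x), &&\text{and then}\quad T^gx:=(g,h)\cdot x;\label{eq:alpha}\\
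(g,h)\cdot y\in Y\ &\Longleftrightarrow\ g=\beta(h,y), &&\text{and then}\quad S^hy:=(g,h)\cdot y.\label{eq:beta}
\end{align}
Then $T:G\actson (X,m|_X)$ and $S:H\actson (Y,m|_Y)$ are measure-preserving actions, and $\alpha$ is a \textbf{cocycle} over $T$:
\[\alpha(g'g,x)=\alpha(g',T^gx)\,\alpha(g,x).\]
Similarly, $\beta$ is a cocycle over $S$. The cocycle $\alpha$ is \textbf{integrable} if $|\alpha(g,\cdot)|_H$ is an integrable function for each $g\in G$. The groups are \textbf{IME} if the coupling and its fundamental domains can be chosen so that $\alpha$ and $\beta$ are both integrable.

We may always arrange that $m(X\cap Y)>0$. Indeed, some translate $g_0\cdot Y$ with $g_0\in G$ meets $X$ in positive measure. Using it in place of $Y$ replaces $\beta$ by $(h,g_0\cdot y)\mapsto g_0\beta(h,y)g_0^{-1}$, which is still integrable. We do not need the coupling to be ergodic.

\subsection{Asymptotic cones}

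Fix a non-principal ultrafilter $\omega$ on $\mathbb{N}$ and positive scales $r_n\to\infty$, the same for both groups. Call a sequence $(g_n)$ in $G$ \textbf{admissible} if $\sup_n|g_n|_G/r_n<\infty$. The cone $\Con G$ is the metric quotient of the set of admissible sequences under the pseudometric
\[\lim_{n\to\omega}\ d_G(g_n,g_n')/r_n.\]
Our proof works for every choice of $\omega$ and $(r_n)$, so we do not need Pansu's theorem~\cite{Pan83} that these choices are immaterial.

\begin{dfn}
A nonempty set $P\subseteq G$ is \textbf{sublinearly dense} if for every $\eps>0$ there is $k<\infty$ such that
\[d_G(g,P)\leq \eps|g|_G+k\qquad\forall g\in G.\]
\end{dfn}

Errors of sublinear size disappear in the cone, a principle studied systematically by Cornulier~\cite{Cor11}. It reduces Theorem~\ref{thm:main} to a statement about the groups themselves.

\begin{thm}\label{thm:main2}
Let $G$ and $H$ be finitely generated groups of polynomial growth which are IME. Then there are sublinearly dense sets $P\subseteq G$ and $Q\subseteq H$, containing the identity elements, and a bi-Lipschitz bijection $\varphi:P\to Q$ with $\varphi(e_G)=e_H$.
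\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:main2}]
If $(g_n)$ is admissible, then sublinear density gives $d_G(g_n,P)/r_n\to 0$. So every point of $\Con G$ is represented by an admissible sequence in $P$. Likewise, every point of $\Con H$ is represented by one in $Q$. The map $(g_n)\mapsto(\varphi(g_n))$ is a bijection between the admissible sequences in $P$ and those in $Q$, and it distorts the pseudometrics by at most the bi-Lipschitz constant of $\varphi$. It therefore descends to a bi-Lipschitz bijection $\Con G\to\Con H$.
\end{proof}

\section{A pointwise growth estimate for cocycles}\label{sec:estimate}

In this section $G$ satisfies~\eqref{eq:doubling}, $T:G\actson(X,\mu)$ is a measure-preserving action on a finite measure space, and $H$ is any finitely generated group.

An integrable cocycle grows at most linearly in the mean. The key to Theorem~\ref{thm:main2} is that a linear bound also holds pointwise, provided both endpoints avoid a small set.

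\begin{prop}\label{prop:Lip}
Let $\alpha:G\times X\to H$ be an integrable cocycle over $T$. For every $\eps>0$ there are a measurable set $U\subseteq X$ with $\mu(X\setminus U)<\eps$ and a constant $L<\infty$ such that
\[|\alpha(g,x)|_H\leq L|g|_G\qquad\text{whenever}\quad x\in U\ \text{and}\ T^gx\in U.\]
\end{prop}

In the language of~\cite{Aus16b}, the restriction of $\alpha$ to $U$ is a bounded partial cocycle.

The proof has two ingredients. For an integrable function $f:X\to[0,\infty)$, define its \textbf{maximal function} by
\[f^*(x):=\sup_{r\geq 0}\frac{1}{|B(r)|}\sum_{a\in B(r)}f(T^ax).\]
The first ingredient is the classical inequality of Wiener and Calder\'on~\cite{Wie39,Cal53}. Its short proof is recalled in Appendix~\ref{app:max}.

\begin{lem}[Maximal inequality]\label{lem:max}
For every $\lambda>0$ one has
\[\mu\{f^*>\lambda\}\leq D^2\|f\|_1/\lambda.\]
\end{lem}

For the second, abbreviate $c(g,x):=|\alpha(g,x)|_H$. Since $\alpha(b,x)=\alpha(ba^{-1},T^ax)\alpha(a,x)$, we have
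\begin{equation}\label{eq:triangle}
|c(b,x)-c(a,x)|\leq c(ba^{-1},T^ax)\qquad\forall a,b\in G.
\end{equation}
For the rest of this section, let
\[f(x):=\max_{s\in B(1)}c(s,x)\qquad\text{and}\qquad A_r(x):=\frac{1}{|B(r)|}\sum_{a\in B(r)}c(a,x).\]
The function $f$ is integrable because $\alpha$ is. It plays the part of $|\nabla u|$.

\begin{lem}[Averages over balls]\label{lem:avg}
If $f^*(x)\leq\lambda$, then $A_r(x)\leq 3D^3\lambda r$ for all $r\geq 0$.
\end{lem}

\begin{proof}
Let $t\in B(3r)$, and choose a geodesic $e_G=t_0,t_1,\dots,t_n=t$, so that $n\leq 3r$ and $t_{i+1}t_i^{-1}\in B(1)$. Applying~\eqref{eq:triangle} at the point $T^ax$ to each step of this geodesic gives
\[c(t,T^ax)\leq\sum_{i=0}^{n-1}f(T^{t_ia}x).\]
For each $i$, the map $a\mapsto t_ia$ is an injection of $B(r)$ into $B(4r)$. Hence
\begin{equation}\label{eq:slide}
\sum_{a\in B(r)}c(t,T^ax)\leq 3r\sum_{b\in B(4r)}f(T^bx)\leq 3r\lambda\,|B(4r)|.
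\end{equation}

Now average~\eqref{eq:triangle} over $a\in B(r)$ and $b\in B(2r)$. For fixed $a$, the map $b\mapsto ba^{-1}$ is an injection of $B(2r)$ into $B(3r)$, so~\eqref{eq:slide} and~\eqref{eq:doubling} give
\begin{align*}
A_{2r}(x)-A_r(x)&\leq\frac{1}{|B(2r)|\,|B(r)|}\sum_{t\in B(3r)}\ \sum_{a\in B(r)}c(t,T^ax)\\
&\leq 3r\lambda\cdot\frac{|B(3r)|}{|B(2r)|}\cdot\frac{|B(4r)|}{|B(r)|}\ \leq\ 3D^3\lambda r.
\end{align*}
Apply this at the radii $r/2,r/4,\dots$ and sum. Since $A_\rho(x)=c(e_G,x)=0$ for $\rho<1$, the sum telescopes to
\[A_r(x)\leq 3D^3\lambda\,(r/2+r/4+\cdots)=3D^3\lambda r.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Lip}]
By Lemma~\ref{lem:max}, we can choose $\lambda$ so that $U:=\{f^*\leq\lambda\}$ satisfies $\mu(X\setminus U)<\eps$. Suppose that $x,T^gx\in U$, and put $r:=|g|_G$. By~\eqref{eq:triangle},
\[c(g,x)\leq c(a,x)+c(ag^{-1},T^gx)\qquad\forall a\in G.\]
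Average this over $a\in B(r)$. The map $a\mapsto ag^{-1}$ is an injection of $B(r)$ into $B(2r)$, so~\eqref{eq:doubling} and Lemma~\ref{lem:avg} give
\[c(g,x)\leq A_r(x)+D\,A_{2r}(T^gx)\leq 9D^4\lambda r.\]
Thus we may take $L:=9D^4\lambda$.
\end{proof}

\section{Completing the proof}

We need one more consequence of the maximal inequality. It is the large-scale counterpart of the fact that a measurable set has only relatively small holes near its points of density.

\begin{lem}[Return times are sublinearly dense]\label{lem:dense}
Let $G$ and $(X,\mu,T)$ be as in Section~\ref{sec:estimate}, and let $Z\subseteq X$ be measurable. For a.e.\ $x\in Z$, the set
\[P_x:=\{g\in G:\ T^gx\in Z\}\]
is sublinearly dense.
\end{lem}

\begin{proof}
For $x\in X$ and $k\in\mathbb{N}$, let $f_k(x):=1$ if $P_x$ is nonempty and $d_G(e_G,P_x)>k$, and let $f_k(x):=0$ otherwise. These functions decrease pointwise to $0$, so $\|f_k\|_1\to 0$. By Lemma~\ref{lem:max}, the decreasing sequence $f_k^*$ tends to $0$ in measure, and hence almost everywhere.

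Fix $x\in Z$ with $f_k^*(x)\to 0$. Then $P_x$ contains $e_G$. Since $P_{T^bx}=P_xb^{-1}$, we have $f_k(T^bx)=1$ exactly when $d_G(b,P_x)>k$.

Given $j\in\mathbb{N}$, choose $k$ with $f_k^*(x)<D^{-j-1}$. We claim that
\[d_G(g,P_x)\leq 2^{-j}|g|_G+k\qquad\forall g\in G,\]
which proves the lemma. Suppose this fails for some $g$, and put $r:=2^{-j}|g|_G$. Then $f_k(T^bx)=1$ for every $b\in B(r)g$. This ball is contained in $B(2|g|_G)=B(2^{j+1}r)$, so
\[f_k^*(x)\geq\frac{|B(r)|}{|B(2^{j+1}r)|}\geq D^{-j-1},\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Take an integrable coupling as in Subsection~\ref{subs:IME}, with $m(X\cap Y)>0$. Both groups are doubling, so we may apply Proposition~\ref{prop:Lip} to $\alpha$ and to $\beta$ with $\eps:=m(X\cap Y)/2$. This gives sets $U\subseteq X$ and $V\subseteq Y$ and a common constant $L\geq 1$. The set $Z:=U\cap V\subseteq X\cap Y$ has positive measure. By Lemma~\ref{lem:dense}, applied to $T$ and to $S$, there is a point $z\in Z$ for which both
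\[P:=\{g\in G:\ T^gz\in Z\}\qquad\text{and}\qquad Q:=\{h\in H:\ S^hz\in Z\}\]
are sublinearly dense. Let
\[\Gamma:=\{(g,h)\in G\times H:\ (g,h)\cdot z\in Z\}.\]
This set contains $(e_G,e_H)$. By~\eqref{eq:alpha} its projection to $G$ is $P$, and by~\eqref{eq:beta} its projection to $H$ is $Q$.

Let $(g,h),(g',h')\in\Gamma$, and put
\[w:=(g,h)\cdot z,\qquad w':=(g',h')\cdot z,\qquad u:=g'g^{-1},\qquad v:=h'h^{-1}.\]
Then $w,w'\in Z$ and $w'=(u,v)\cdot w$. Since $w,w'\in U\subseteq X$, rule~\eqref{eq:alpha} gives $v=\alpha(u,w)$ and $w'=T^uw$, and therefore $|v|_H\leq L|u|_G$. Since $w,w'\in V\subseteq Y$, rule~\eqref{eq:beta} gives $u=\beta(v,w)$ and $w'=S^vw$, and therefore $|u|_G\leq L|v|_H$. That is,
\[L^{-1}d_G(g,g')\leq d_H(h,h')\leq L\,d_G(g,g').\]
In particular $g=g'$ if and only if $h=h'$. So $\Gamma$ is the graph of an $L$-bi-Lipschitz bijection $\varphi:P\to Q$ with $\varphi(e_G)=e_H$.
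\end{proof}

\begin{rmk}
The map $\varphi$ is just the restriction of $\alpha(\cdot,z)$ to $P$. Some restriction is necessary: the example at the end of~\cite[Section 4]{Aus16} is an integrable orbit equivalence of $\mathbb{Z}^2$-actions for which $\alpha(\cdot,z)$ almost surely tears neighbouring points apart at arbitrarily large scales. Passing to $P$ removes all such defects at once.
\end{rmk}

\section{Remaining questions}

The argument does not show that the rescaled cocycle converges to a group isomorphism. For that one still needs Cantrell's theorem~\cite{Can17}.

Proposition~\ref{prop:Lip} makes sense for any finitely generated group, but both ingredients of its proof depend on doubling. This suggests the following.

\begin{ques}
Is there a finitely generated amenable group $G$, not of polynomial growth, such that the conclusion of Proposition~\ref{prop:Lip} holds for all integrable cocycles over all probability-preserving actions of $G$?
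\end{ques}

\appendix

\section{The maximal inequality}\label{app:max}

This is the standard combination of Vitali's covering argument with transference.

\begin{proof}[Proof of Lemma~\ref{lem:max}]
For $R\in\mathbb{N}$, let $E_R$ be the set of $x\in X$ such that $\sum_{a\in B(r)}f(T^ax)>\lambda|B(r)|$ for some $r\leq R$. These sets increase to $\{f^*>\lambda\}$, so it suffices to bound $\mu(E_R)$.

Fix $x\in X$, and let $F:=\{g\in B(R):\ T^gx\in E_R\}$. For each $g\in F$ choose $r_g\leq R$ such that
\[\sum_{b\in B(r_g)g}f(T^bx)>\lambda|B(r_g)|.\]
Go through $F$ in order of non-increasing $r_g$, keeping $g$ if its ball $B(r_g)g$ is disjoint from the balls of the elements already kept. Let $F'$ be the set of kept elements. Their balls are disjoint subsets of $B(2R)$. For every $g\in F$, the ball of $g$ meets the ball of some $g'\in F'$ with $r_{g'}\geq r_g$, so $g\in B(2r_{g'})g'$. Therefore
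\[\sum_{g\in B(R)}1_{E_R}(T^gx)=|F|\leq D\sum_{g'\in F'}|B(r_{g'})|\leq\frac{D}{\lambda}\sum_{b\in B(2R)}f(T^bx).\]
Integrating over $x$ and using the invariance of $\mu$ gives
\[|B(R)|\,\mu(E_R)\leq \frac{D}{\lambda}\,|B(2R)|\,\|f\|_1.\]
One more application of~\eqref{eq:doubling} completes the proof.
\end{proof}

\end{document}
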